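\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large \bf Charged anisotropic matter with linear equation of state:
exact models of every attainable mass}\\
\vspace{1cm} {\bf Abstract}
\end{center}
We study static charged spheres with anisotropic pressures and the
equation of state $p_r=\alpha(\rho-\rho_s)$, $0<\alpha\le1$. Two
classes of elementary solutions to the Einstein-Maxwell system are
given, both regular at the centre. The second class is shown to be
complete, and we find how far it reaches. If the density does not
increase outwards and $0\le p_t\le\rho$, then the possible masses fill
exactly the interval $0<M\sqrt{\rho_s}<R_*$ (with $8\pi G=c=1$), where
the constant $R_*$ does not depend on $\alpha$. We also obtain the
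exact radius-redshift region for every $\alpha$, and the exact
mass-radius region for $\alpha\le\frac13$. For quark matter with
bounded anisotropy we give necessary and sufficient conditions on the
mass, charge and radius in terms of the Lane-Emden function of index
three. These sharpen the inequality of Andr\'easson. Every point of
each region is realised by a solution in elementary functions.

\section{Introduction}
Bowers and Liang [1] showed that unequal radial and tangential
pressures alter the mass and redshift which a relativistic sphere can
support. For self-bound matter, such as the quark matter of Witten [2],
the radial pressure is usually taken to be linear in the energy
density. Sharma and Maharaj [3] found exact uncharged anisotropic stars
of this kind, and Ivanov [4] observed that a linear equation of state
becomes easier to treat when charge is present.

Thirukkanesh and Maharaj [5] combined charge with anisotropy and
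obtained three classes of elementary solutions. Varela $et~al$ [6]
pointed out that the charge density of those solutions diverges at the
centre, and built models with a regular centre on the Krori-Barua
metric. Further models are due to Mafa Takisa and Maharaj [7] and Deb
$et~al$ [8], and Ivanov [9] described generating functions for charged
stars. Physical acceptability has mostly been tested with graphs.
Recently Santana $et~al$ [10] determined analytically the admissible
parameters of one family with $\alpha=\frac13$.

A separate line of work gives inequalities that hold for all solutions.
Andr\'easson [11], using the method of Karageorgis and Stalker [12],
proved the sharp bound
\begin{equation}\label{and}
\sqrt M\le\frac{\sqrt R}{3}+\sqrt{\frac R9+\frac{Q^2}{3R}}
\end{equation}
for charged spheres with $p_r+2p_t\le\rho$. It contains no scale, so it
does not limit the mass. B\"ohmer and Harko [13] derived bounds which
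include a vacuum energy, and Lemos $et~al$ [14] found the maximum mass
of incompressible matter with small charge. Charged spheres can approach
the limit $M=|Q|=R$, as shown by Bonnor and Wickramasuriya [15] for
dust and by Lemos and Zanchin [16] for fluids with pressure.

These treatments do not decide which stars a given linear equation of
state can produce, nor whether exact solutions reach all of them. Our
aim is to answer these questions with no ansatz for the charge or the
anisotropy. We determine the exact range of masses, radii and redshifts
under the usual energy and monotonicity conditions, and we prove that
elementary solutions fill it. Under those conditions no further
solution, exact or numerical, can enlarge the range.

In Section 2 the field equations are written as two first order
systems. Section 3 contains the two classes of exact solutions and the
completeness property. In Section 4 we find the range of admissible
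stars for all $0<\alpha\le1$ (Theorem 1). In Section 5 we classify the
exterior fields of quark stars (Theorem 2) and give values in physical
units. Section 6 summarises the results and their limitations.

\section{The field equations}
We use the line element
\[ds^2=-e^{2\nu(r)}dt^2+\frac{dr^2}{Z(r)}+r^2d\Omega^2\]
and the conventions of [5], in which $8\pi G=c=1$. The unit of length
is chosen so that $\rho_s=1$. The equation of state is then
\begin{equation}\label{eos}
p_r=\alpha(\rho-1),\qquad 0<\alpha\le1 .
\end{equation}
Let $E$ be the electric field, $\sigma$ the proper charge density,
$q^2=\frac12r^4E^2$, $\Delta=p_t-p_r$ and $x=r^2$. With primes for
derivatives in $r$, the Einstein-Maxwell system is
\begin{align}
[r(1-Z)]'&=r^2\left(\rho+\tfrac12E^2\right),\label{e1}\\
2rZ\nu'&=1-Z+r^2\left(p_r-\tfrac12E^2\right),\label{e2}\\
p_r'+(\rho+p_r)\nu'&=\frac{2\Delta}{r}+\frac{(q^2)'}{r^4},\label{e3}\\
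\sigma&=\frac{\sqrt Z}{r^2}(r^2E)' .\label{e4}
\end{align}
The conservation law (\ref{e3}) replaces the tangential Einstein
equation.

By a \emph{star} we mean a solution of (\ref{eos})-(\ref{e4}) on
$0\le r\le R$ in which $Z>0$, $\rho$, $p_t$ and $E^2\ge0$ are smooth
functions of $x$, with $Z(0)=1$, $E(0)=0$, $p_r>0$ for $r<R$ and
$p_r(R)=0$. It joins the Reissner-Nordstr\"om exterior without a
surface layer, with
\[Q^2=q^2(R),\qquad Z_s:=Z(R)=e^{2\nu(R)}=1-\frac{2M}R+\frac{Q^2}{R^2}.\]
A star is \emph{admissible} if
\begin{equation}\label{adm}
\rho'\le0,\qquad 0\le p_t\le\rho .
\end{equation}
It then satisfies the weak, strong and dominant energy conditions. The
sign of $\sigma$ is not restricted.

We introduce $\gamma=\alpha/(1+\alpha)$ and
\begin{gather*}
h=\rho+p_r,\qquad P=p_r+p_t,\qquad u=\tfrac12r\nu',\\
D=r\left(1-\tfrac13r^2-Z\right),\qquad Y=q^2-r^4p_r .
\end{gather*}
Then $p_r=\gamma(h-1)$, and (\ref{e1})-(\ref{e3}) become
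\begin{equation}\label{DY}
D'=r^2(h-1)+\frac Y{r^2},\qquad Y'=2r^3(hu-P),\qquad
4u+1=\frac{1-Y/r^2}{Z}.
\end{equation}
A second form follows on setting $f=\sqrt Z$ and $s=f(1+2u)$, so that
$Y/r^2=1-2sf+f^2$. Substitution in (\ref{DY}) gives
\begin{equation}\label{fs}
rff'=(s-f)f-\tfrac12r^2h,\qquad rfs'=1-s^2+r^2P .
\end{equation}
Conversely, a solution of (\ref{DY}) or (\ref{fs}) yields a solution of
(\ref{eos})-(\ref{e4}) wherever
\begin{equation}\label{Efield}
\tfrac12E^2=\gamma(h-1)+Y/r^4
\end{equation}
is positive. The condition $0\le p_t\le\rho$ reads $p_r\le P\le h$. The
mass is $M=m(R)$, where
\begin{equation}\label{mass}
m=\frac{r^3}6+\frac D2+\frac Y{2r}=r(1-sf).
\end{equation}

In any star $D'=r^2(\rho-1+\frac12E^2)$, so $D>0$ and $f<1$ for $r>0$.
Suppose also that $P\ge0$. Then $s(0)=1$, and $s'>0$ wherever $|s|<1$.
Hence $s\ge1$, and $u>0$ for $r>0$. Since
$rf(s-1)'=-(s+1)(s-1)+r^2P$ and $P>0$ near the centre, we have in fact
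$s>1$ for $r>0$. At the surface $M^2-Q^2=R^2f^2(s^2-1)$, and therefore
\begin{equation}\label{QMR}
|Q|<M<R\qquad\mbox{if } P\ge0 .
\end{equation}

\section{Generating exact models}
\subsection{The case of constant total density}
For a constant $C>\frac13$ we choose
\begin{equation}\label{m1}
Z=1-Cx,\qquad e^{\nu}=A\,\frac{1+bw}{2-w},\qquad
w=1-\sqrt Z,\qquad b=\frac{\alpha(3C-1)}{2C},
\end{equation}
where $A$ is fixed by the matching. Note that $0<b<\frac32\alpha$. Put
\[S=\frac b{1+bw},\qquad g=\frac w{2-w}+2(1+b)wS .\]
We have $Cx=rfw'=w(2-w)$, $s=1+w(2-w)S$ and $dS/dw=-S^2$. Then
(\ref{fs}) gives $h=C(3+2b-g)$ and $P=2CS(2-w)$, so that
\begin{align}
\rho&=C\left(3-\frac g{1+\alpha}\right),\qquad
p_r=C(2b-\gamma g),\qquad E^2=\frac{2Cg}{1+\alpha},\label{m2}\\
p_t&=2CS\left[1-\frac{(1+b)w}{1+\alpha}\right]+\frac{C\gamma w}{2-w}.
\label{m3}
\end{align}

We check the physical conditions for $0\le w<1$. As $g(0)=0$ and
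$dg/dw>0$, we have $d\rho/dx<0$ and $E^2/x>0$, and $\sigma$ is finite
and positive. From $b<\frac32$ we get $S<3/(2+3w)$. Since
$(3-2w)(2+3w)-3(2-w)=8w-6w^2\ge0$, it follows that
\[\rho-p_t=h-P=2C\left[\frac{3-2w}{2-w}-S\right]>0 .\]
Next, $(1+b)/(1+\alpha)<1+\frac12\gamma\le\frac54$. The bracket in
(\ref{m3}) is thus positive for $w\le\frac23$. For $w>\frac23$ it
exceeds $-\frac12\gamma w$, while $S<3/(2+3w)<1/(2-w)$. In both cases
$p_t>0$.

At $w=1$ we have $g=1+2b$. So $p_r$ has a zero with $w<1$ exactly when
$2b<\alpha$, that is when $C<\frac12$. As $C\to\frac13$ the radius
tends to zero. As $C\to\frac12$ the surface value of $w$ tends to $1$,
so $R\to\sqrt2$, and $M\to\sqrt2$ by (\ref{mass}). Hence for each
$\alpha$ the model (\ref{m1})-(\ref{m3}) provides admissible stars of
every mass $0<M<\sqrt2$. For $C>\frac12$ the pressure $p_r$ stays
positive, and these solutions will serve as cores in Section 4.

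\subsection{The case of polynomial matter variables}
Now we choose
\begin{equation}\label{p1}
\rho=\sum_{j=0}^na_jx^j,\qquad E^2=2\sum_{j=0}^ne_jx^j,\qquad e_0=0 .
\end{equation}
Equations (\ref{e1})-(\ref{e3}) give
\begin{align}
Z&=1-\sum_j\frac{a_j+e_j}{2j+3}\,x^{j+1},\\
\frac{d\nu}{dx}&=\frac W{4Z},\qquad
W=\frac{1-Z}x+\alpha(\rho-1)-\tfrac12E^2,\\
\Delta&=\alpha x\frac{d\rho}{dx}+\frac{xhW}{4Z}-\sum_j(j+2)e_jx^j .
\label{p4}
\end{align}
Here $W$ is a polynomial, so $\nu$ is elementary. Generically $Z$ has
$n+1$ simple zeros $x_i$, and
\[e^\nu=A\prod_i\left(1-\frac x{x_i}\right)^{n_i},\qquad
n_i=\left.\frac{W}{4\,dZ/dx}\right|_{x=x_i}.\]
We call (\ref{p1})-(\ref{p4}) the \emph{polynomial models}. The
integration is routine: $n=1$ gives the profiles used by Deb $et~al$
[8], and $\rho=1$, $E=0$ is the solution of Florides [17]. What we need
is that nothing is lost by restricting to this class.

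Take any star and an integer $k$. By the Weierstrass theorem, $Z$ and
$E^2$ are limits of polynomials in $C^{k+3}[0,R^2]$. We add Hermite
interpolation polynomials of fixed degree, which tend to zero, so that
the derivatives of orders $0,\dots,k+3$ are exact at both ends. The
density $\rho=(1-Z)/x-2\,dZ/dx-\frac12E^2$ is then a polynomial. We
obtain a sequence of polynomial models with the same $R$, $Z_s$, $Q$,
$M$ and central density as the star.

Let $F$ be a linear combination of $1$, $\rho$, $p_t$, $E^2$ and their
first $x$-derivatives, with coefficients smooth in $x$. Its values
$F_i$ on the sequence tend to $F$ in $C^k$, and agree with $F$ to order
$k$ at both ends. By Taylor's theorem
$|F_i-F|\le\epsilon_ix^k(R^2-x)^k$ with $\epsilon_i\to0$. If $F>0$ on
$(0,R^2)$ and $F$ vanishes to order at most $k$ at the ends, then
$F\ge c\,x^k(R^2-x)^k$ with $c>0$. So $F_i>0$ on $(0,R^2)$ for large
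$i$. This proves the following completeness property.

\begin{lemma}
Suppose that a star satisfies finitely many inequalities $F>0$ on
$0<r<R$, including $p_r>0$ and $E^2>0$, and that each $F$ vanishes to
at most finite order at the centre and the surface. Then some
polynomial model is a star with the same $M$, $Q$, $R$ and central
density, and satisfies the same inequalities with the same orders of
vanishing.
\end{lemma}
In all our applications $E^2/x$ is positive, apart from a possible
double zero at the surface. The charge density is therefore bounded.

\section{Physical analysis}
We now determine the boundary values which admissible stars can take.

\subsection{The limiting configuration}
Consider the regular solution of (\ref{DY}) with
\begin{equation}\label{rule}
h=1,\qquad P=\min(u,1).
\end{equation}
It has $p_r=0$ and does not involve $\alpha$. We mark its variables
with an asterisk. For $r\le r_0:=\sqrt{12/5}$ it is the uncharged
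Florides solution
\[D_*=Y_*=0,\qquad Z_*=1-\frac{r^2}3,\qquad m_*=\frac{r^3}6,\qquad
u_*=\frac{r^2}{12-4r^2}\le1 .\]
At $r_0$ the tangential pressure reaches $\rho$, and further layers
need charge for their support. With $d\tau=dr/(rf)$ they obey
\begin{equation}\label{env}
\frac{dr}{d\tau}=rf,\qquad \frac{df}{d\tau}=(s-f)f-\frac{r^2}2,\qquad
\frac{ds}{d\tau}=1-s^2+r^2,
\end{equation}
starting from $(r,f,s)=(r_0,1/\sqrt5,3/\sqrt5)$.

To justify (\ref{env}) we must show that $u\ge1$, or $s\ge3f$, persists.
While it holds we have $Y\ge0$ and $D\ge0$, so $f^2\le\frac15$. At a
point where $s=3f$ we then find
$d(s-3f)/d\tau=1-15f^2+\frac52r^2\ge4$. Thus $u>1$, $Y>0$ and $D>0$
for $r>r_0$ as long as $f>0$. In particular $r^2<3$, and the last
equation of (\ref{env}) keeps $s$ in $[3/\sqrt5,2]$. Also
\[\frac{df}{d\tau}=-\frac12\left(r^2-1+f^2+\frac Y{r^2}\right)
\le-\frac7{10}.\]
Hence $f$ reaches zero at a radius $R_*<\sqrt3$, and $m_*(R_*)=R_*$.
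This defines the constant $R_*$.

For a lower estimate put $y=Y_*/r^2$, so that
$y\le y_+:=1-6f/\sqrt5+f^2$. Using $f$ as the variable in $D_*'=y$ we
obtain
\[R_*\left(1-\frac{R_*^2}3\right)
=\int_0^{1/\sqrt5}\frac{2rfy\,df}{r^2-1+f^2+y}
\le\frac{2r_0}{r_0^2-\frac45}\int_0^{1/\sqrt5}fy_+\,df
=\frac{3r_0}{80}.\]
We have used that the integrand increases with $y$, that
$1-f^2-y_+\le\frac45$, and that $r/(r^2-\frac45)$ decreases. Now
$3r_0/80<0.059$, whereas $r(1-r^2/3)$ decreases for $r>1$ and exceeds
$0.062$ at $r=1.7$. Therefore
\begin{equation}
1.7<R_*<\sqrt3 .
\end{equation}

\subsection{Necessary conditions}
Take an admissible star. If $R\le r_0$, then $D(R)>0$ and $Y(R)=Q^2$
give $Z_s<Z_*(R)$ and $M>m_*(R)$ at once.

Let $R>r_0$ and put $D_0=D(r_0)>0$. Since $\rho$ does not increase,
$D_0\ge r_0^3p_r(r_0)/(3\alpha)$. Hence
\[Y(r_0)\ge-r_0^4p_r(r_0)\ge-3\alpha r_0D_0 .\]
Let $[r_0,r_1)$ be the largest interval, with $r_1\le\min(R,R_*)$, on
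which $D>D_*$, or equivalently $Z<Z_*$. At any point of it where
$Y\le Y_*$ we have
\[4u+1=\frac{1-Y/r^2}Z\ge\frac{1-Y_*/r^2}{Z_*}=4u_*+1\ge5 .\]
As $P\le h$ and $h\ge1$, it follows that at such a point
\[Y'\ge2r^3h(u-1)\ge2r^3(u_*-1)=Y_*' .\]
So $Y-Y_*$ cannot decrease while it is negative. Together with
$(D-D_*)'>(Y-Y_*)/r^2$ this yields, for $r_0<r\le r_1$,
\begin{equation}\label{cmp}
Y-Y_*\ge-3\alpha r_0D_0,\qquad
D-D_*>D_0\left[1-3\alpha\left(1-\frac{r_0}r\right)\right].
\end{equation}
The bracket exceeds $\frac12$, because $\alpha\le1$ and
$r_0/r>2/\sqrt5$. Thus $Z<Z_*$ at $r_1$ also, and so
$r_1=\min(R,R_*)$. If $R\ge R_*$ we would have $Z(R_*)<0$, which is
impossible. We conclude that
\begin{equation}\label{nec1}
R<R_*,\qquad Z_s<Z_*(R).
\end{equation}
Inserting (\ref{cmp}) in (\ref{mass}) we find in addition
\begin{equation}\label{nec2}
2\,[M-m_*(R)]>(1-3\alpha)D_0 .
\end{equation}
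The equation of state was used only through $0\le p_r\le\alpha(\rho-1)$.
Hence (\ref{nec1}) holds for every causal equation of state with the
same surface density.

\subsection{Stars with prescribed boundary values}
Fix $R<R_*$ and a target, which is either a value of $Z_s$ in
$(0,Z_*(R))$ or a value of $M$ in $(m_*(R),R)$. We construct an
admissible star of radius $R$ which meets the target.

\emph{A core with an envelope.} Take (\ref{m1}) with
$C>\max(1,R^{-2})$. Cut it at the radius $r_c<C^{-1/2}$ where
$f=\phi$, with $0<\phi\le\frac14$. At the cut $p_r>0$ and
$1<s\le1+S<2$, so $Y/r^2>1-4\phi+\phi^2>0$. Continue outwards with the
rule (\ref{rule}), keeping $f$ and $s$ continuous. In this envelope $Y$
does not decrease, so $Y>0$, $D>0$ and $f<1$. From (\ref{fs}) we get
$1\le s\le2$, and hence $u>0$.

In the variable $\tau$ the envelope equations are locally Lipschitz
across $f=0$, since $P=1$ for $f\le\frac13$. Moreover
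$df/d\tau\le-r_c^2/4$ when $0\le f\le r_c^2/8$. So after a finite
interval of $\tau$ either $r$ reaches $R$, or $f$ crosses zero with
negative derivative. We stop at the first of these events. The terminal
values of $r$, $f$ and $s$ depend continuously on $\phi$.

\emph{Small cores.} Let $\phi=\frac14$ and $C\to\infty$. In the
variable $\hat r=r\sqrt C$ the data at the cut converge, and the source
terms in (\ref{fs}) are $O(\hat r^2/C)$. The limit is a
Reissner-Nordstr\"om field with $f<1\le s$. In it $f$ increases, so it
extends to infinity, where $Z\to1$ and $Y/r^2\to0$. Hence there is an
$L$ such that, for all large $C$, both $D/r$ and $Y/r^2$ are less than
$\frac14$ at $r_L=L/\sqrt C$.

Beyond $r_L$, as long as $Z>\frac15$, we have $u<1$. Then $Y$ is
constant and $D\le D(r_L)+Y/r_L<r_L/2$. This in turn gives
$Z>\frac12-\frac13r^2$, so these estimates persist up to
$r=\min(R,\frac12)$. At that radius $D$ and $Y$ tend to zero as
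$C\to\infty$. By continuous dependence the envelope reaches $R$, with
$Z(R)\to Z_*(R)$ and $m(R)\to m_*(R)$. We fix $C$ so large that
$Z(R)>Z_s$, or $m(R)<M$, according to the target.

\emph{Cuts close to $f=0$.} For this $C$ and small $\phi$, the function
$f$ vanishes within an interval $4\phi/r_c^2$ of $\tau$, and hence
before $r$ reaches $R$. Let $\phi_0<\frac14$ be the largest $\phi$ for
which the terminal value of $f$ is zero. For $\phi>\phi_0$ the envelope
reaches $R$. As $\phi$ decreases to $\phi_0$ we have $Z(R)\to0$ and
$m(R)=R(1-sf)\to R$. So there is an interval $J=[\phi_1,\frac14]$, with
$\phi_1>\phi_0$, whose ends give values on opposite sides of the
target.

\emph{Smoothing.} For small $\eta>0$ choose a smooth function $\psi$
with
\begin{equation}\label{psi}
\min(u,1)-\eta\le\psi(u)\le\min(u,1),\qquad
\psi(u)=u\ \mbox{ for }u\le\tfrac12 .
\end{equation}
Let $\chi$ be a fixed smooth nonincreasing function of $(r-r_c)/\eta$,
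equal to $1$ for $r\le r_c-\eta$ and to $0$ for $r\ge r_c$. Solve
(\ref{DY}) with
\begin{align*}
\rho&=\chi\rho_{\rm core}+(1-\chi)\left[1+\eta(R^2-r^2)\right],\\
P&=\chi P_{\rm core}+(1-\chi)\left[\psi(u)-\eta r^2\right].
\end{align*}
The equations change by a bounded amount on an interval of length
$\eta$, and by $O(\eta)$ elsewhere. By Gronwall's inequality $D$ and
$Y$ converge to their previous values as $\eta\to0$, uniformly in $r$
and in $\phi\in J$. So for small $\eta$ the functions $Z$, $Y$ and $u$
have a positive lower bound on $[r_c-\eta,R]$ which is independent of
$\eta$ and $\phi$. Then $E^2>0$ there by (\ref{Efield}).

The inequalities $p_r<P<h$ hold for the core and for the expressions in
square brackets. They are affine in $(\rho,P)$, so they hold for the
mixture. Also $d\rho/dx<0$, because $\rho_{\rm core}>1+\eta R^2$ for
small $\eta$. We thus have admissible stars which depend continuously
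on $\phi\in J$, and the two ends still lie on opposite sides of the
target. One of these stars meets the target. Lemma 1 replaces it by an
admissible polynomial model.

\subsection{Stars with charge of one sign}
The stars just constructed may contain a layer in which $\sigma$
changes sign. Such a layer is not needed to attain a given mass
$M\in(0,R_*)$. Choose $R_1<R_*$ with $m_*(R_1)>M$, and solve (\ref{DY})
from the centre with $h=1$ and $P=\psi(u)-\eta r^2$. For small $\eta$
the solution on $r\le1$ is $Y=\eta r^6/3$, $D=\eta r^5/15$, and on
$[0,R_1]$ it tends to the limiting configuration as $\eta\to0$. Here
$Y=q^2$ and $P=\Delta$. So for a small fixed $\eta$ we have
\[(q^2)'\ge2\eta r^5,\qquad \Delta/x>0,\qquad p_t<1,\qquad m(R_1)>M .\]

For $0<R\le R_1$ keep this $q$, take $\rho=1+\epsilon(R^2-x)$, and
define $Z$, $\nu$ and $p_t$ by (\ref{e1})-(\ref{e3}). The quantities
$Z$, $\Delta/x$ and $\rho-p_t$ are continuous in $(\epsilon,R,x)$ for
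$0\le x\le R^2\le R_1^2$. Hence one small $\epsilon>0$ keeps them
positive for all $R$. The mass is continuous in $R$, tends to zero with
$R$, and exceeds $M$ at $R_1$. So it equals $M$ for some $R$, and
Lemma 1 applies.

Together with (\ref{QMR}), (\ref{nec1}) and (\ref{nec2}), these
constructions establish our main result.

\begin{theorem}
Let $0<\alpha\le1$, and let $Z_*$, $m_*$ and $R_*$ be as in Section 4.1.
\begin{enumerate}
\item[(a)] An admissible star with radius $R$ and surface redshift
$Z_s^{-1/2}-1$ exists if and only if $0<R<R_*$ and $0<Z_s<Z_*(R)$.
\item[(b)] An admissible star with mass $M$ and radius $R$ exists if
$0<R<R_*$ and $m_*(R)<M<R$. These conditions are also necessary when
$\alpha\le\frac13$, and for every $\alpha$ when $R\le\sqrt{12/5}$.
\item[(c)] An admissible star with mass $M$ exists if and only if
$0<M<R_*$. It can be chosen with $\sigma>0$, and with $\Delta>0$ for
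$r>0$.
\end{enumerate}
In each case the star can be taken to be a polynomial model with
bounded charge density.
\end{theorem}

\section{Stellar structure}
For quark matter we can prescribe the charge as well. In this section
we replace (\ref{adm}) by
\begin{equation}\label{quark}
-p_r<p_t\le\omega p_r\quad(r<R),\qquad\mbox{where }\ \omega\ge1,\quad
\alpha(1+2\omega)\le1 .
\end{equation}
The energy conditions still hold, and both pressures vanish at the
surface. No monotonicity is assumed. The bag model value
$\alpha=\frac13$ is included with $\omega=1$. In our variables
(\ref{quark}) reads
\[0<P\le\kappa(h-1),\qquad
\kappa=\frac{\alpha(1+\omega)}{1+\alpha}\le\frac12 .\]

The limiting configuration is now $h=1$, $P=0$, $s=1$. This is
extremally charged dust of uniform density, which is known to be
governed by the Lane-Emden equation [18]. Let
\[\theta_{\xi\xi}+\frac2\xi\theta_\xi+\theta^3=0,\qquad
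\theta(0)=1,\qquad\theta_\xi(0)=0 .\]
Substitution, with $rf\,d/dr=\xi\,d/d\xi$, shows that (\ref{fs}) is
solved by
\begin{equation}\label{LE}
r=\sqrt2\,\xi\theta,\qquad f_e(r)=1+\frac{\xi\theta_\xi}\theta .
\end{equation}
The function $f_e$ vanishes at the first maximum of $\xi\theta$. We
call the corresponding radius $R_e$. Standard tables [19] give
$R_e\approx1.655$.

\subsection{Necessary conditions}
Put $\zeta=s+2\kappa f$ and $\zeta_e=1+2\kappa f_e$. For
$\kappa=\frac12$ this is essentially the quantity which is bounded by a
constant in [11, 12]. Here we compare the pair $(\zeta,f)$ with the
dust solution instead. From (\ref{fs}) we obtain
\[r\zeta'\le\Phi(\zeta,f):=\frac{1-\zeta^2-\kappa r^2}f+6\kappa\zeta
-(2\kappa+8\kappa^2)f,\]
with equality for the dust. Near the centre $f<f_e$, since $\rho(0)>1$.
Suppose that $f<f_e$ on $(0,r_1)$, with $r_1\le R$ and $r_1<R_e$. On
that interval
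\[\Phi(\zeta_e,f)-\Phi(\zeta_e,f_e)=(f-f_e)
\left[\frac{\zeta_e^2-1+\kappa r^2}{ff_e}-2\kappa-8\kappa^2\right]<0,\]
because
$\zeta_e^2-1\ge(4\kappa+4\kappa^2)f_e^2\ge(2\kappa+8\kappa^2)f_e^2$.
So $V=\zeta-\zeta_e$ satisfies
\[rV'+KV<0,\qquad K=\frac{\zeta+\zeta_e}f-6\kappa\ge2-2\kappa>0 .\]
Since $V(0)=0$, and $V'<0$ wherever $V\ge0$, we have $V\le0$. An
integrating factor then gives $V<0$ on $(0,r_1]$. If $f=f_e$ at $r_1$,
then (\ref{fs}) gives there
\[r(f-f_e)'=V-\frac{r^2(h-1)}{2f}<0,\]
which is impossible when $f<f_e$ to the left. Thus $f<f_e$ throughout.
As $f>0$ and $f_e(R_e)=0$, we conclude that
\begin{equation}\label{nec3}
R<R_e,\qquad s(R)>1,\qquad\zeta(R)<\zeta_e(R),
\end{equation}
where the middle inequality was proved in Section 2.

\subsection{Stars with prescribed exterior}
Conversely, let $R$, $s(R)$ and $f(R)>0$ be given and satisfy
(\ref{nec3}), with $Q^2=R^2(1-2sf+f^2)\ge0$. Then $f(R)<f_e(R)<1$. We
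build a star from three pieces.

\emph{The inner piece.} Prescribe
\begin{equation}\label{inner}
p_r=\epsilon(R^2-x),\qquad p_t=\left(1-\tfrac16x\right)p_r .
\end{equation}
With $s=1+xv_1$ and $f=1-xv_2$, the system (\ref{fs}) takes the form
\[x\frac{dv_1}{dx}+2v_1=\frac P2+xG_1,\qquad
x\frac{dv_2}{dx}+\frac{v_1}2+\frac{3v_2}2=\frac h4+xG_2,\]
where $G_1$ and $G_2$ are smooth in $(x,v_1,v_2,\epsilon)$. We use
Theorem 1 of Rendall and Schmidt [20]: a system
$x\,dv/dx+Nv=G_0(x)+xG(x,v)$ with smooth $G_0$ and $G$, in which the
constant matrix $N$ has distinct positive eigenvalues, has a unique
solution bounded near $x=0$, and this solution is smooth in $x$ and in
parameters. Here the eigenvalues are $2$ and $\frac32$.

For $\epsilon=0$ the solution is (\ref{LE}). For small $\epsilon$ it
therefore extends to $r=R$ and is smoothly close to (\ref{LE}). By
(\ref{Efield}),
\[\tfrac12E^2=p_r+xv_2^2-2fv_1 .\]
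This vanishes at the centre, where $v_1=p_r/2$. For $\epsilon=0$ we
have $E^2/x=2v_2^2>0$, so $E^2/x>0$ for small $\epsilon$. We fix
$\epsilon>0$ so small that, at $r=R$, this piece has smaller $s$ and
larger $\zeta$ than the prescribed values.

\emph{The outer piece.} Put $q=|Q|+R-r$ and $p_t=0$, and integrate
(\ref{e1})-(\ref{e3}) inwards from the prescribed surface values. As
$s(R)>f(R)$ we have $\nu'(R)>0$. Then (\ref{e3}) gives $p_r'(R)<0$, so
$p_r>0$ just below the surface.

\emph{The join.} Any curve $(s(r),f(r))$ with $f>0$ defines $h$ and $P$
through (\ref{fs}). We require
\begin{equation}\label{three}
P>0,\qquad\kappa(h-1)-P>0,\qquad E^2>0,
\end{equation}
which imply $p_r>0$. Both pieces satisfy (\ref{three}) away from $r=0$
and $r=R$. Connect the inner piece at $R-2\delta$ to the outer piece at
$R-\delta$ by linear functions $s$ and $f$. As $\delta\to0$ we have
$s'\to+\infty$ and $\zeta'\to-\infty$ on the link, and hence
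$f'\to-\infty$. On the link
\begin{gather*}
r^2P=rfs'+O(1),\qquad r^2[\kappa(h-1)-P]=-rf\zeta'+O(1),\\
r^2E^2=-4\gamma rff'+O(1).
\end{gather*}
So (\ref{three}) holds there for small $\delta$. The conditions
(\ref{three}) are strict, continuous in $(r,s,f)$ and affine in
$(s',f')$. They therefore survive a local mollification of the two
corners, which keeps the derivative close to the segment joining its
one-sided values. The result is a star satisfying (\ref{quark}), and
Lemma 1 applies to it.

At the surface $f=\sqrt{Z_s}$ and $s=(1-M/R)/\sqrt{Z_s}$. We have thus
proved the following classification.

\begin{theorem}
A star satisfying (\ref{quark}), with mass $M$, charge $Q$ and radius
$R$, exists if and only if
\[|Q|<M<R<R_e,\qquad Z_s=1-\frac{2M}R+\frac{Q^2}{R^2}>0,\]
and
\begin{equation}\label{sharp}
\frac{1-M/R}{\sqrt{Z_s}}+2\kappa\sqrt{Z_s}<1+2\kappa f_e(R).
\end{equation}
The star can be taken to be a polynomial model with bounded charge
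density.
\end{theorem}

\subsection{Particular cases}
\subsubsection{The Andr\'easson bound}
If we set $\kappa=\frac12$ and replace $f_e(R)$ by $1$, then
(\ref{sharp}) becomes $(3M/R-Q^2/R^2)^2<4M/R$, which gives (\ref{and}).
Since $f_e(R)<1$, the inequality (\ref{sharp}) is strictly stronger at
every radius.

\subsubsection{Stars with decreasing pressures}
For small $\epsilon$ the inner piece (\ref{inner}) is itself an
admissible star. Its density and both pressures decrease outwards, and
\[\frac{dp_t}{d\rho}=\alpha\left[1+\tfrac16(R^2-2x)\right]\in(0,1).\]
It has $\sigma>0$, because the dust has $(q^2)'/r^5=2u/x>0$. Its mass
is continuous in $R$ and tends to $R[1-f_e(R)]$ as $\epsilon\to0$,
locally uniformly in $R$. By the intermediate value theorem and
Lemma 1, every mass in $(0,R_e)$ is attained by a polynomial model with
all these properties. So the limit $R_e$ remains sharp under these
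stricter requirements.

\subsubsection{Isotropic uncharged stars}
The restriction to $\alpha\le\frac13$ in Theorem 2 cannot be removed.
Take $\omega=1$ and an uncharged isotropic star of small radius, so
that $p_r=\frac1{12}(R^2-r^2)+O(R^4)$. Integration of (\ref{DY}) and
(\ref{fs}) gives, to leading order, $s(R)-1=R^4/72$ and
$D(R)=R^5/(90\alpha)$. The dust has $D(R)=R^5/180$ to the same order.
Hence
\[\zeta(R)-\zeta_e(R)=\frac{3\alpha-1}{120(1+\alpha)}R^4+O(R^6),\]
and (\ref{sharp}) fails for these stars when $\alpha>\frac13$.

\subsubsection{Physical units}
Our unit of length is $\ell=(8\pi G\rho_s/c^2)^{-1/2}$. For the surface
density $\rho_s=1.17\times10^{15}$ g\,cm$^{-3}$ used in [5] we have
$\ell=6.76$ km, which corresponds to $4.58M_\odot$. The limiting masses
are listed in Table 1. The radius $7.07$ km adopted in [5] is less than
$r_0\ell$. By Theorem 1(b) the admissible masses at that radius fill
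the interval from $0.87M_\odot$ to $4.79M_\odot$ for every $\alpha$.
The masses tabulated in [5] are all below $2M_\odot$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Class of stars & Limiting $M/\ell$ & $M/M_\odot$\\
\hline
Model (\ref{m1}) as $C\to\frac12$ & $\sqrt2$ & $6.5$\\
Quark stars satisfying (\ref{quark}) & $R_e$ & $7.6$\\
All admissible stars & $R_*$ & between $7.7$ and $8.0$\\
\hline
\end{tabular}
\caption{Limiting masses for $\rho_s=1.17\times10^{15}$ g\,cm$^{-3}$.}
\end{table}

\section{Conclusion}
For every causal linear equation of state with positive surface density
we have found the exact range of mass, radius and redshift of
admissible charged anisotropic stars. Regular elementary solutions fill
this range. The bound $R<\sqrt{3/\rho_s}$ follows at once from
$\rho\ge\rho_s$. Theorem 1 replaces it by the optimal bound, and shows
that the mass can come within two per cent of $\sqrt{3/\rho_s}$ however
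soft the equation of state is. For quark matter, Theorem 2 identifies
exactly which Reissner-Nordstr\"om fields have a source satisfying
(\ref{quark}).

Some questions remain. When $\alpha>\frac13$ and $r_0<R<R_*$ we have
not determined the least mass at given radius. We have not estimated
the degree of the polynomials needed near the boundary of each region.
Stars near the limiting masses have $|Q|$ close to $M$, far above the
charges expected in nature, so the limits describe the model and are
not predictions for observed stars. Finally, all our results concern
equilibria. Radial stability depends on the response of the tangential
stress, which the static equations do not fix, as Santana and Andrade
[21] have shown.

\begin{thebibliography}{99}
\bibitem{1} Bowers R L and Liang E P T 1974 \emph{Astrophys. J.} \textbf{188} 657
\bibitem{2} Witten E 1984 \emph{Phys. Rev. D} \textbf{30} 272
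\bibitem{3} Sharma R and Maharaj S D 2007 \emph{Mon. Not. R. Astron. Soc.} \textbf{375} 1265
\bibitem{4} Ivanov B V 2002 \emph{Phys. Rev. D} \textbf{65} 104001
\bibitem{5} Thirukkanesh S and Maharaj S D 2008 \emph{Class. Quantum Grav.} \textbf{25} 235001
\bibitem{6} Varela V, Rahaman F, Ray S, Chakraborty K and Kalam M 2010 \emph{Phys. Rev. D} \textbf{82} 044052
\bibitem{7} Mafa Takisa P and Maharaj S D 2013 \emph{Astrophys. Space Sci.} \textbf{343} 569
\bibitem{8} Deb D, Khlopov M, Rahaman F, Ray S and Guha B K 2018 \emph{Eur. Phys. J. C} \textbf{78} 465
\bibitem{9} Ivanov B V 2020 \emph{Preprint} arXiv:2004.07047
\bibitem{10} Santana D, Andrade J, Casta\~neda Ortiz D T, Yanchapanta B and Mindiola K 2026 \emph{Preprint} arXiv:2611.39135
\bibitem{11} Andr\'easson H 2009 \emph{Commun. Math. Phys.} \textbf{288} 715
\bibitem{12} Karageorgis P and Stalker J G 2008 \emph{Class. Quantum Grav.} \textbf{25} 195021
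\bibitem{13} B\"ohmer C G and Harko T 2007 \emph{Gen. Relativ. Gravit.} \textbf{39} 757
\bibitem{14} Lemos J P S, Lopes F J, Quinta G and Zanchin V T 2015 \emph{Eur. Phys. J. C} \textbf{75} 76
\bibitem{15} Bonnor W B and Wickramasuriya S B P 1975 \emph{Mon. Not. R. Astron. Soc.} \textbf{170} 643
\bibitem{16} Lemos J P S and Zanchin V T 2010 \emph{Phys. Rev. D} \textbf{81} 124016
\bibitem{17} Florides P S 1974 \emph{Proc. R. Soc. Lond. A} \textbf{337} 529
\bibitem{18} \emph{An interior solution of constant density to Gurses metric} 2004 \emph{Preprint} gr-qc/0410003
\bibitem{19} Horedt G P 1986 \emph{Astrophys. Space Sci.} \textbf{126} 357
\bibitem{20} Rendall A D and Schmidt B G 1991 \emph{Class. Quantum Grav.} \textbf{8} 985
\bibitem{21} Santana D and Andrade J 2026 \emph{Preprint} arXiv:2612.17807
\end{thebibliography}
\end{document}
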